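\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{sect}{}[section]
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\rR}{{\rm R}}
\newcommand{\rD}{{\rm D}}
\newcommand{\rQ}{{\rm Q}}
\newcommand{\rW}{{\rm W}}
\newcommand{\As}{{\rm As}}
\newcommand{\Tor}{{\rm Tor}}
\newcommand{\pf}{\noindent{\it Proof.\/} }

\begin{document}

\title{Sharp Lower Bounds for the Betti Numbers of Arbitrary Racks and Quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lower bounds for the rack, degeneration and quandle Betti numbers are given for
all racks and quandles with finitely many orbits. The bounds are the coefficients
of explicit rational functions attached to a directed graph on the orbits. The
complete graph gives the bounds of Carter, Jelsovsky, Kamada and Saito. Equality
is characterized by group cohomology, and extremal examples are constructed from
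right-angled Artin groups. As an application, the least Betti numbers of a quandle
with given numbers of finite and infinite orbits are determined in every degree.
\end{abstract}

\section{Introduction}

Carter, Jelsovsky, Kamada and Saito \cite[Theorem 4.1]{CJKS} showed that the Betti
numbers of a quandle $X$ with $m$ orbits satisfy
\begin{equation}\label{eq:old}
\beta^\rR_n(X)\ge m^n,\quad \beta^\rQ_n(X)\ge m(m-1)^{n-1},\quad
\beta^\rD_n(X)\ge m^n-m(m-1)^{n-1}
\end{equation}
for $n\ge1$, provided that $X$ is finite or that the projection to its orbit quandle
has a section. For finite $X$ these are equalities, by Litherland and Nelson
\cite{LN} in a special case and by Etingof and Gra\~na \cite{EG} in general. Recent
work on the finite case concerns torsion \cite{No,SF}. For infinite $X$ the
inequalities can fail, as the computations for free racks and quandles
\cite{FGG,LaS} and for permutation racks \cite{LeS} show.

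Our first aim is a lower bound that needs neither hypothesis. We choose one element
in each orbit and record in a directed graph $\Gamma$ which of them are periodic
under the action of which. Theorem~\ref{thm:main} bounds the Betti numbers in terms
of $\Gamma$ alone. In both cases treated in \cite{CJKS} the graph is complete, and
we recover (\ref{eq:old}). The second aim is to decide when equality holds.
Theorem~\ref{thm:equal} gives a necessary and sufficient condition, which extends
the Betti number formula of \cite{EG}. The third aim is optimality. We determine
exactly the graphs for which the bounds are attained (Theorem~\ref{thm:sharp}), and
for every graph we find a rack whose sequence of Betti numbers is lexicographically
least (Theorem~\ref{thm:all}). It follows that the bounds in terms of the numbers of
finite and infinite orbits are the best possible (Theorem~\ref{thm:orbits}).

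We work with the differential graded algebra of a rack, due to Clauwens \cite{Cl}
and studied further in \cite{CFLM}. The elements $h_i$ of Section~4 come from the
homology operations of Niebrzydowski and Przytycki \cite{NP}. For connected
quandles, Nosaka \cite{No} has given a topological description of the rack space in
terms of the group and the stabilizer that appear in Section~5.

\section{Basic Notions}

A {\it rack\/} is a set $X$ with an operation $*$ such that every map
$S(y):x\mapsto x*y$ is an automorphism of $(X,*)$. It is a {\it quandle\/} if also
$x*x=x$ for all $x$. The {\it orbits\/} of $X$ are those of the group generated by the
$S(y)$. Throughout, $X$ has $m<\infty$ orbits $\omega_1,\dots,\omega_m$, and
$\pi:X\to T_m$ is the projection onto the set of orbits, regarded as a trivial
quandle. We write $[m]=\{1,\dots,m\}$, and $k$ denotes a field.

\begin{sect}{\bf Augmentation groups.\ }{\rm
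An {\it augmentation group\/} for $X$ (cf.~\cite{Joyce}) is a group $G$ acting on $X$
from the right, with generators $g_x$ $(x\in X)$ such that
$$x^{g_y}=x*y,\qquad g_{x^g}=g^{-1}g_xg .$$
We also require homomorphisms $\alpha_j:G\to\Z$ $(j\in[m])$ with $\alpha_j(g_x)=1$
for $x\in\omega_j$ and $\alpha_j(g_x)=0$ otherwise. The associated group
$\As(X)=\langle g_x\mid g_{x*y}=g_y^{-1}g_xg_y\rangle$ is always an example. Given
representatives $x_i\in\omega_i$, we put $g_i=g_{x_i}$ and let $G_i$ be the
stabilizer of $x_i$. Note that $G_i$ centralizes $g_i$.
}\end{sect}

\begin{sect}{\bf Digraphs.\ }{\rm
A {\it digraph\/} $\Gamma$ is any relation $i\to j$ on $[m]$; loops $i\to i$ are
allowed. Put $N(i)=\{j\mid i\to j\}$, and let $\Gamma^-$ be $\Gamma$ with its loops
removed. A subset $\sigma\subset[m]$ is a {\it clique\/} if any two distinct elements
are joined by an arrow in at least one direction. It is {\it orderable\/} if its
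elements can be listed as $a_1,\dots,a_r$ with $a_s\to a_{s'}$ for all $s<s'$. The
empty set is orderable. A {\it source\/} of $\sigma$ is an $i\in\sigma$ with
$\sigma\setminus\{i\}\subset N(i)$. Removing sources one at a time shows that a
non-orderable set contains a non-empty subset without a source.

For $N\subset[m]$ let $p_N(t)=\sum t^{|\sigma|}$, summed over the orderable subsets
of $N$. Write $p=p_{[m]}$, and define
\begin{equation}\label{eq:P}
P_\Gamma(t)=\frac{p(t)}{p(t)-t\sum_{i=1}^m p_{N(i)}(t)}
=\sum_{n\ge0}r^\rR_n(\Gamma)\,t^n .
\end{equation}
If $\Gamma$ has all loops, put $r^\rQ_n(\Gamma)=r^\rR_n(\Gamma^-)$ and
$r^\rD_n(\Gamma)=r^\rR_n(\Gamma)-r^\rQ_n(\Gamma)$.
}\end{sect}

\begin{sect}{\bf Definition.\ }{\rm
A digraph $\Gamma$ is a {\it pattern\/} of $X$, with {\it period\/} $\ell\ge1$, if there
are representatives $x_i\in\omega_i$ such that $S(x_j)^\ell$ fixes $x_i$ whenever
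$i\to j$.
}\end{sect}

Every choice of representatives gives a pattern: draw $i\to j$ when $x_i$ lies on a
finite cycle of $S(x_j)$. For a quandle, all loops may be added to any pattern.

\section{Homology and Its Operators}

The group $C^\rR_n(X)$ is free abelian on $X^n$, for $n\ge0$, with boundary
\begin{multline*}
\partial(y_1,\dots,y_n)=\sum_{s=1}^n(-1)^s\big[(y_1,\dots,\widehat{y_s},\dots,y_n)\\
-(y_1*y_s,\dots,y_{s-1}*y_s,y_{s+1},\dots,y_n)\big].
\end{multline*}
For a quandle, the tuples with two equal adjacent entries span a subcomplex
$C^\rD_*(X)$, with quotient $C^\rQ_*(X)$. The homology groups are $H^\rW_n(X)$, and
$\beta^\rW_n(X)=\dim H^\rW_n(X;\Q)$, which may be infinite. {\it Whenever $\rW$ is $\rD$
or $\rQ$, it is understood that $X$ is a quandle and that $\Gamma$ has all loops.}
By \cite[\S2]{LN} there is a natural chain map projecting $C^\rR_*(X)$ onto
$C^\rD_*(X)$. Thus $H^\rR_n=H^\rD_n\oplus H^\rQ_n$, naturally in the quandle.

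\begin{sect}{\bf The algebra of a rack.\ }{\rm
Let $G$ be an augmentation group. Let $A$ be the graded algebra generated by $kG$ in
degree $0$ and by $X$ in degree $1$, subject to $xg=g\,x^g$. The products
$g\,y_1\cdots y_n$ form a basis. Equivalently, $A$ is generated by $kG$ and
$x_1,\dots,x_m$, subject to $x_i$ commuting with $G_i$. The rules $dg=0$ and
$dx=1-g_x$ make $A$ a differential graded (DG) algebra, in which
\begin{multline}\label{eq:d}
d(y_1\cdots y_n)=\sum_s(-1)^{s-1}\big[y_1\cdots\widehat{y_s}\cdots y_n\\
-g_{y_s}(y_1*y_s)\cdots(y_{s-1}*y_s)y_{s+1}\cdots y_n\big].
\end{multline}
So $k\otimes_GA$ is $C^\rR_*(X;k)$ with differential $-\partial$. We have $H_0(A)=k$.
The identity $d(xq)+x\,dq=(1-g_x)q$ shows that left multiplication by $G$ is trivial
on $H_*(A)$. Comparing bases, we see that the maps $q\mapsto x_iq$ give an exact
sequence of right DG $A$-modules
\begin{equation}\label{eq:shift}
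0\to\bigoplus_i\Sigma(k\otimes_{G_i}A)\to k\otimes_GA\to k\to0,
\end{equation}
where $\Sigma$ raises degrees by one (cf.~\cite[Proposition 5.1]{EG}). It splits as a
sequence of complexes.

Let $F=k\langle\omega_1,\dots,\omega_m\rangle$ be the free algebra, graded by length,
and let $F^\rD$ be the ideal generated by the $\omega_i^2$. Then $F$, $F^\rD$ and
$F/F^\rD$ are the rack, degeneration and quandle homology of $T_m$ over $k$. The map
$\pi_*$ is induced by the algebra map $\pi:A\to F$ that sends $G$ to $1$ and each
$x\in X$ to its orbit.
}\end{sect}

\begin{sect}{\bf Definition.\ }{\rm
A {\it $\Gamma$-system\/} consists of graded vector spaces $Y,Y_1,\dots,Y_m$, operators
$\theta_1,\dots,\theta_m$ of degree $-1$ on each of them, and maps
$c_i,\mu_i:Y_i\to Y$ of degrees $0$ and $1$, such that
\begin{gather}
\theta_j^2=0,\quad \theta_i\theta_j=-\theta_j\theta_i,\quad
\theta_jc_i=c_i\theta_j,\quad \theta_j\mu_i+\mu_i\theta_j=\delta_{ij}c_i,\label{eq:sys}\\
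\theta_jY_i=0\quad\mbox{for } j\notin N(i).\label{eq:van}
\end{gather}
Morphisms are families of degree $0$ linear maps commuting with all these operators.
Let $\theta_\sigma$ be the product of the $\theta_j$, $j\in\sigma$, in increasing
order, and put
$$Y^N=\{v\in Y\mid\theta_jv=0\mbox{ for all }j\notin N\}.$$
The system is {\it tight\/} if
\begin{itemize}
\item[(T1)] $\theta_\tau Y=0$ for every non-orderable $\tau$, and
\item[(T2)] each $c_i$ is injective with image $Y^{N(i)}$.
\end{itemize}
}\end{sect}

It is enough to check (T1) for non-empty $\tau$ without a source. For such $\tau$,
every $\Gamma$-system satisfies
\begin{equation}\label{eq:tau}
\theta_\tau\mu_i=\pm\mu_i\theta_\tau .
\end{equation}
Indeed, the only other term allowed by (\ref{eq:sys}) is
$\pm c_i\theta_{\tau\setminus\{i\}}$, when $i\in\tau$, and it vanishes by (\ref{eq:van}).

In a tight system put $i\cdot v=\mu_ic_i^{-1}v$ for $v\in Y^{N(i)}$, so that
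$\theta_j(i\cdot v)=\delta_{ij}v-i\cdot\theta_jv$. For each orderable $\sigma$ fix a
listing $a_1,\dots,a_r$ as in the definition, and for $b\in B=Y^\emptyset$ set
$$w_\sigma b=a_1\cdot(a_2\cdot\ldots(a_r\cdot b)).$$
Induction on $r$ shows that this is defined, that it lies in $Y^\sigma$, and that
$\theta_\sigma w_\sigma b=\pm b$.

\begin{sect}\label{lem:basis}{\bf Lemma.\/}
In a tight system each $w_\sigma$ is injective, and $Y^N=\bigoplus_\sigma w_\sigma B$,
where $\sigma$ runs over the orderable subsets of $N$.
\end{sect}
\pf We have $\theta_\sigma w_{\sigma'}=0$ unless $\sigma\subset\sigma'$. Hence
\begin{equation}\label{eq:top}
\theta_\sigma\sum_{\sigma'}w_{\sigma'}b_{\sigma'}=\pm b_\sigma
\quad\mbox{if $\sigma$ is maximal with }b_\sigma\ne0 .
\end{equation}
This gives injectivity and directness. For $0\ne v\in Y^N$, consider the family of
all $\sigma$ with $\theta_\sigma v\ne0$. It consists of orderable subsets of $N$ and is
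closed under taking subsets. If $\sigma$ is a maximal member, then
$b=\theta_\sigma v$ lies in $B$. Subtracting $\pm w_\sigma b$ from $v$ removes $\sigma$
from the family and adds no new member. Induction on the size of the family
finishes the proof. $\Box$

\medskip
On $F$ define $\theta_j1=0$ and $\theta_j(\omega_iz)=\delta_{ij}z-\omega_i\theta_jz$.
These odd derivations anticommute and have square zero. Define a graded subspace
$I=I(\Gamma)$ of $F$ by
$$I_0=k,\qquad I_{n+1}=\bigoplus_{i=1}^m\omega_i\,\big(I_n\cap F^{N(i)}\big).$$
By induction $\theta_jI\subset I$. We obtain a $\Gamma$-system with $Y=I$ and
$Y_i=I^{N(i)}$, where $c_i$ is the inclusion and $\mu_iz=\omega_iz$.

\begin{sect}\label{lem:dim}{\bf Lemma.\/}
The system $I(\Gamma)$ is tight, and $\dim I_n(\Gamma)=r^\rR_n(\Gamma)$.
\end{sect}
\pf Condition (T2) holds by definition, and (T1) follows from (\ref{eq:tau}) by
induction on the degree. Let $B(t)$ be the Hilbert series of $I^\emptyset$. By
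Lemma~\ref{lem:basis} the series of $I^N$ is $p_N(t)B(t)$. The definition of $I$
therefore gives $pB=1+t\sum_ip_{N(i)}B$, and so $pB=P_\Gamma$. $\Box$

\begin{sect}\label{lem:split}{\bf Lemma.\/}
If $\Gamma$ has all loops, then $I(\Gamma)=I(\Gamma^-)\oplus(I(\Gamma)\cap F^\rD)$.
\end{sect}
\pf Define a linear map $\rho:F\to F$ by $\rho1=1$ and
$$\rho(\omega_iz)=\omega_i\theta_i(\omega_i\,\rho z)=\omega_i\,\rho z-\omega_i^2\theta_i\rho z .$$
Each assertion below is proved by induction on the degree. The second expression
shows that $z-\rho z\in F^\rD$ and that $\rho$ is the identity on $I(\Gamma^-)$. Since
$\rho(\omega_i^2z)=\omega_i^3\theta_i^2(\omega_i\,\rho z)=0$, we have $\rho F^\rD=0$.
Also $\rho$ commutes with every $\theta_j$, because for $j\ne i$
\begin{align*}
\theta_j\rho(\omega_iz)&=-\omega_i\theta_i(\omega_i\theta_j\rho z)=\rho\theta_j(\omega_iz),\\
\theta_i\rho(\omega_iz)&=\rho z-\omega_i\theta_i\rho z=\rho\theta_i(\omega_iz).
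\end{align*}
Finally, $\rho I(\Gamma)\subset I(\Gamma^-)$. To see this, let $z\in I(\Gamma)^{N(i)}$.
Then $\rho z\in I(\Gamma^-)^{N(i)}$, so
$\theta_i\rho z\in I(\Gamma^-)^{N(i)\setminus\{i\}}$. Hence
$v=\theta_i(\omega_i\,\rho z)=\rho z-\omega_i\theta_i\rho z$ lies in $I(\Gamma^-)$. It is
killed by $\theta_i$ and by $\theta_j$ for $j\notin N(i)$. Thus
$\rho(\omega_iz)=\omega_iv\in I(\Gamma^-)$. As $I(\Gamma^-)\subset I(\Gamma)$, the
decomposition $z=\rho z+(z-\rho z)$ proves the lemma. $\Box$

\section{Lower Bounds for Betti Numbers}

\begin{sect}\label{thm:main}{\bf Theorem.\/}
Let $X$ be a rack or quandle with $m$ orbits, and let $\Gamma$ be a pattern of $X$.
Then the image of $\pi_*:H^\rW_n(X)\to H^\rW_n(T_m)$ has rank at least
$r^\rW_n(\Gamma)$. In particular $H^\rW_n(X)$ has a free direct summand of rank
$r^\rW_n(\Gamma)$, and
$$\beta^\rW_n(X)\ge r^\rW_n(\Gamma)\qquad(\rW=\rR,\rD,\rQ).$$
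\end{sect}

Two comments precede the proof.

(1) Since the bound comes from a free summand, it holds over every field.
If $r^\rW_n(\Gamma)>0$, the homology and cohomology in degree $n$ are non-zero for
every non-zero coefficient group.

(2) As a bound on the rank of $\pi_*$, the theorem is optimal for every $\Gamma$. As a
bound on Betti numbers, it is attained in all degrees precisely when every clique
of $\Gamma$ is orderable. See Section~6.

\medskip
Let $x_i$ and $\ell$ be as in the definition of a pattern. In $A$ put
$$s_i=1+g_i+\dots+g_i^{\ell-1},\qquad h_i=s_ix_i,\qquad u_i=dh_i=1-g_i^\ell .$$
If $i\to j$, then $g_j^\ell\in G_i$, so $g_j^\ell$ commutes with $x_i$ and $g_i$. Thus
\begin{equation}\label{eq:comm}
u_jh_i=h_iu_j\quad\mbox{and}\quad u_ju_i=u_iu_j\qquad\mbox{whenever }i\to j .
\end{equation}
Let $\varphi:F\to A$ be the algebra map with $\varphi(\omega_i)=h_i$.

\begin{sect}\label{lem:cycle}{\bf Lemma.\/}
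For $z\in I_n(\Gamma)$ we have $d\varphi(z)=\sum_ju_j\varphi(\theta_jz)$. Hence
$\varphi(z)$ gives a rack cycle, and its image under $\pi$ is $\ell^nz$.
\end{sect}
\pf The formula is clear for $n=0$. Suppose that it holds for $z\in I^{N(i)}$. Only
the terms with $j\in N(i)$ can be non-zero, so (\ref{eq:comm}) gives
\begin{align*}
d\varphi(\omega_iz)&=u_i\varphi(z)-h_i\sum_ju_j\varphi(\theta_jz)\\
&=u_i\varphi(z)-\sum_ju_j\varphi(\omega_i\theta_jz)
=\sum_ju_j\varphi\big(\theta_j(\omega_iz)\big).
\end{align*}
The right side vanishes in $k\otimes_GA$. Finally $\pi(h_i)=\ell\omega_i$. $\Box$

\begin{sect}{\bf Proof of Theorem~\ref{thm:main}.\ }{\rm
Take $k=\Q$. By Lemma~\ref{lem:cycle} the image of $H^\rR_*(X;\Q)$ contains
$I(\Gamma)$, and Lemma~\ref{lem:dim} settles the case $\rW=\rR$. The image of
$H^\rQ_n(X;\Q)$ contains the image of $I_n(\Gamma)$ in $F/F^\rD$, which has dimension
$r^\rQ_n(\Gamma)$ by Lemma~\ref{lem:split}. If $z\in I_n(\Gamma)\cap F^\rD$, choose a
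rack cycle mapping to $z$ and apply the natural projection onto $C^\rD_*$. The result
is a degenerate cycle mapping to $z$. Such $z$ form a space of dimension
$r^\rD_n(\Gamma)$.

The integral image of $\pi_*$ therefore has at least the stated rank. It is a
subgroup of a free abelian group, so it is free and splits off $H^\rW_n(X)$. $\Box$
}\end{sect}

\begin{sect}{\bf Corollary.\/}
The inequalities {\rm(\ref{eq:old})} hold whenever there are representatives
$x_i\in\omega_i$ such that each $x_i$ lies on a finite cycle of each $S(x_j)$.
\end{sect}
\pf The complete digraph, with all loops, is then a pattern. For it,
$P_\Gamma=1/(1-mt)$ and $P_{\Gamma^-}=(1+t)/(1-(m-1)t)$. $\Box$

\medskip
Finite quandles satisfy this condition, and a section of $\pi$ is the case $\ell=1$.
The condition also holds when every $S(x)$ has finite order, for instance in any
involutory quandle.

\section{The Case of Equality}

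We regard $\alpha_j$ as a class in $H^1(G;k)$, and write $\alpha_\tau$ for the cup
product of the $\alpha_j$ with $j\in\tau$.

\begin{sect}\label{thm:equal}{\bf Theorem.\/}
Let $G$ be an augmentation group for a rack $X$, and let $\Gamma$ be any digraph on
$[m]$. Then $\pi_*$ maps $H^\rR_*(X;k)$ isomorphically onto $I(\Gamma)$ if and only if
\begin{itemize}
\item[{\rm(a)}] $\alpha_\tau=0$ in $H^*(G;k)$ for every non-orderable $\tau$, and
\item[{\rm(b)}] each restriction $H^*(G;k)\to H^*(G_i;k)$ is onto, and its kernel is
the ideal generated by the $\alpha_j$ with $j\notin N(i)$.
\end{itemize}
If $\Gamma$ is a pattern of $X$ whose period is invertible in $k$, then {\rm(a)} and
{\rm(b)} hold if and only if $\dim H^\rR_n(X;k)=r^\rR_n(\Gamma)$ for all $n$.
\end{sect}

We attach a $\Gamma$-system to every DG $A$-module. The module $A$ gives rack homology
and the module $k$ gives group homology. The next lemma lets us carry tightness from
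either one to the other.

\begin{sect}\label{lem:closed}{\bf Lemma.\/}
Direct sums of tight systems are tight, and so are kernels and cokernels of morphisms
between tight systems. If $0\to Y'\to Y\to Y''\to0$ is an exact sequence of
$\Gamma$-systems with $Y'$ and $Y''$ tight, then $Y$ is tight.
\end{sect}
\pf The assertions on sums and kernels follow directly from (T1) and (T2).

A morphism $f:Y\to Y'$ of tight systems maps $B$ to $B'$ and commutes with each
$w_\sigma$. By Lemma~\ref{lem:basis}, $Y'/fY$ is the direct sum of copies
$w_\sigma(B'/fB)$ of $B'/fB$, and $c_i$ identifies $Y'_i/fY_i$ with the partial sum over
$\sigma\subset N(i)$. Formula (\ref{eq:top}) remains valid in the quotient. It shows
that an element killed by all $\theta_j$, $j\notin N(i)$, lies in this partial sum. So
the cokernel satisfies (T2), and it inherits (T1).

In an extension, (T2) follows by a diagram chase in the complexes
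$0\to Y_i\to Y\to\bigoplus_{j\notin N(i)}Y$, whose maps are $c_i$ and $(\theta_j)$. For
(T1), let $\tau$ be non-empty without a source. The kernel $Z$ of $\theta_\tau$ on $Y$
contains $Y'$, so it is the preimage of a subspace $Z''$ of $Y''$. Take $i\in\tau$.
Any $b\in B''$ is the image of some $c_iv$ with $v\in Y_i$, and $\theta_\tau v=0$ by
(\ref{eq:van}). Thus $B''\subset Z''$. Next let $i$ be arbitrary, and let
$v''\in Z''\cap(Y'')^{N(i)}$. Again $v''$ is the image of some $c_iv$. Then $c_iv\in Z$,
so $\theta_\tau v=0$ by the injectivity of $c_i$, and $\mu_iv\in Z$ by (\ref{eq:tau}).
Hence $i\cdot v''\in Z''$. Lemma~\ref{lem:basis} now gives $Z''=Y''$. $\Box$

\begin{sect}{\bf The system of a module.\ }{\rm
Let $M$ be a left DG $A$-module that is bounded below. Choose a semifree resolution
$L\to M$ that is bounded below; it is functorial up to homotopy \cite[\S6]{FHT}. Put
$$Y(M)=H_*(k\otimes_GL),\qquad Y_i(M)=H_*(k\otimes_{G_i}L).$$
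Since $L$ is a complex of free $kG$-modules, these are the homology groups of $G$ and
$G_i$ with coefficients in the complex $M$. Define $c_i[q]=[q]$ and
$\mu_i[q]=[x_iq]$. A class in $Y(M)$, or in $Y_i(M)$, is represented by $q\in L$ with
$dq=\sum_g(1-g)q_g$, where $g$ runs over finitely many elements of $G$, or of $G_i$. Set
$$\theta_j[q]=\Big[\sum_g\alpha_j(g)\,q_g\Big].$$
This is the connecting map for the extension of $k$ by $k$ defined by $\alpha_j$, so up
to sign it is the cap product with $\alpha_j$. The $\theta_j$ therefore anticommute and
commute with $c_i$. They have square zero because $\alpha_j$ is pulled back from $\Z$.
For a class in $Y_i(M)$ we have
$$d(x_iq)=(1-g_i)q-\sum_{g\in G_i}(1-g)\,x_iq_g,$$
which gives the last identity in (\ref{eq:sys}). Condition (\ref{eq:van}) holds for all
$M$ as soon as
\begin{equation}\label{eq:zero}
\alpha_j\mbox{ restricts to zero in }H^1(G_i;k)\mbox{ for all }j\notin N(i).
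\end{equation}
}\end{sect}

\begin{sect}\label{lem:transfer}{\bf Lemma.\/}
Assume {\rm(\ref{eq:zero})}. Then $Y(A)$ is tight if and only if $Y(k)$ is tight.
\end{sect}
\pf Call $M$ tight if $Y(M)$ is. Suspension only regrades the system and changes
signs of operators, so it preserves tightness. A short exact sequence
$0\to M'\to M\to M''\to0$ gives a long exact sequence of systems
$$\cdots\to Y(M')\to Y(M)\to Y(M'')\to Y(\Sigma M')\to\cdots .$$
By Lemma~\ref{lem:closed}, if two of the three modules are tight, so is the third.
Note also that (T1) and (T2) can be checked one degree at a time.

Suppose that $A$ is tight. Let $L$ be a semifree resolution of $k$ with generators in
degrees $\ge0$, and let $L^{(n)}$ be the submodule generated by those of degree $\le n$.
Then $L^{(n)}/L^{(n-1)}$ is a sum of copies of $\Sigma^nA$, so every $L^{(n)}$ is tight.
The systems of $L^{(n)}$ and $L$ agree in degrees $<n$. Hence $k$ is tight.

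Suppose that $k$ is tight. Put $A^{(n)}=A/(A_{>n}+dA_{n+1})$, so that $A^{(0)}=k$. The
kernel of $A^{(n)}\to A^{(n-1)}$ is quasi-isomorphic to its submodule $H_n(A)$. This is a
sum of copies of $\Sigma^nk$, since $G$ acts trivially on it. So every $A^{(n)}$ is tight.
The systems of $A$ and $A^{(n)}$ agree in degrees $\le n$. Hence $A$ is tight. $\Box$

\begin{sect}{\bf Proof of Theorem~\ref{thm:equal}.\ }{\rm
We have $Y(k)=H_*(G;k)$ and $Y_i(k)=H_*(G_i;k)$. Dualizing (T1) and (T2) gives exactly
(a) and (b). Also (b) implies (\ref{eq:zero}).

Next, $Y(A)=H^\rR_*(X;k)$. By (\ref{eq:d}), $\theta_j$ acts on rack cycles by
$$(y_1,\dots,y_n)\mapsto\sum_{s:\,y_s\in\omega_j}(-1)^{s-1}
(y_1*y_s,\dots,y_{s-1}*y_s,y_{s+1},\dots,y_n),$$
so $\pi_*\theta_j=\theta_j\pi_*$. By (\ref{eq:shift}) each $\mu_i$ is injective, and
\begin{equation}\label{eq:rec}
Y(A)_{n+1}=\bigoplus_i\mu_iY_i(A)_n,\qquad \pi_*\mu_iv=\omega_i\,\pi_*c_iv .
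\end{equation}

Assume (a) and (b). Then $Y(A)$ is tight by Lemma~\ref{lem:transfer}. If $\pi_*$ maps
$Y(A)$ isomorphically onto $I$ in degrees $\le n$, then by (T2) the map $\pi_*c_i$ sends
$Y_i(A)_n$ isomorphically onto $I_n\cap F^{N(i)}$. By (\ref{eq:rec}), $\pi_*$ is an
isomorphism onto $I$ in degree $n+1$. The induction starts in degree $0$.

Conversely, assume that $\pi_*$ is an isomorphism onto $I$. By (\ref{eq:rec}), each
$\pi_*c_i$ is an isomorphism of $Y_i(A)$ onto $I^{N(i)}$. These maps identify $Y(A)$ and
its operators with the tight system $I$. For $g\in G_i$ choose $q\in A_1$ with $dq=1-g$.
Then $\theta_j[q]=\alpha_j(g)$ in $Y_i(A)_0=k$, and (\ref{eq:zero}) follows. By
Lemma~\ref{lem:transfer}, $Y(k)$ is tight, so (a) and (b) hold.

For the last assertion, note that the image of $\pi_*$ contains $I$ by
Lemma~\ref{lem:cycle}, and apply Lemma~\ref{lem:dim}. $\Box$
}\end{sect}

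\begin{sect}{\bf Remark.\ }{\rm
For a quandle, equality in all degrees for $\rW=\rR$ implies the same for $\rD$ and
$\rQ$, by the splitting. Equality in all degrees for $\rQ$ also implies it for $\rR$.
Indeed, Przytycki and Putyra \cite{PP} prove that over a field
$H^\rD_n\cong\bigoplus_{a=1}^{n-1}H^\rQ_a\otimes H^\rR_{n-1-a}$. So the Poincar\'e series
satisfy $1/P^\rR=(1+t)/P^\rQ-t$. The series $P_\Gamma$ and $P_{\Gamma^-}$ satisfy the same
relation, because $p_{N(i)}=(1+t)p_{N(i)\setminus\{i\}}$.
}\end{sect}

\section{Right-Angled Racks}

For a digraph $\Gamma$ consider the right-angled Artin group
$$G_\Gamma=\langle g_1,\dots,g_m\mid g_ig_j=g_jg_i\mbox{ whenever }i\to j\rangle$$
and its subgroups $G_{\Gamma,i}=\langle g_j\mid j\in N(i)\rangle$. Let $X_\Gamma$ be the
disjoint union of the coset spaces $G_{\Gamma,i}\backslash G_\Gamma$. For
$y=G_{\Gamma,i}\,g$ put $g_y=g^{-1}g_ig$, and define $x*y=xg_y$. This is a rack with $m$
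orbits and augmentation group $G_\Gamma$, and $\Gamma$ is a pattern of it with period
$1$. It is a quandle if $\Gamma$ has all loops.

We use two standard facts \cite[\S3]{PS}. The ring $H^*(G_\Gamma;k)$ is the exterior
algebra on the $\alpha_i$ modulo the products $\alpha_i\alpha_j$ of non-adjacent pairs.
The subgroup $G_{\Gamma,i}$ is the right-angled Artin group of the graph induced on $N(i)$.

\begin{sect}\label{thm:sharp}{\bf Theorem.\/}
Let $\Gamma$ be a digraph.
\begin{itemize}
\item[{\rm(1)}] The image of $\pi_*$ on $H^\rW_n(X_\Gamma)$ has rank exactly $r^\rW_n(\Gamma)$.
\item[{\rm(2)}] If every clique is orderable, then $H^\rW_n(X_\Gamma)$ is free abelian of
rank $r^\rW_n(\Gamma)$ for all $n$.
\item[{\rm(3)}] If some clique is not orderable, then no rack with pattern $\Gamma$ has
$\beta^\rR_n=r^\rR_n(\Gamma)$ for all $n$.
\end{itemize}
\end{sect}
\pf By Theorem~\ref{thm:main} and the natural splitting, it suffices to treat $\rW=\rR$.

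(1) Condition (\ref{eq:zero}) holds for $X_\Gamma$, so $\pi_*c_iY_i(A)\subset F^{N(i)}$. By
(\ref{eq:rec}) and induction, the rational image of $\pi_*$ lies in $I(\Gamma)$.

(2) The two facts above give (b). They also give (a), because a non-orderable set is
not a clique. So $\dim H^\rR_n(X_\Gamma;k)=r^\rR_n(\Gamma)$ for every field $k$. Write
$H^\rR_n(X_\Gamma)=\Z^{r^\rR_n(\Gamma)}\oplus K_n$ by Theorem~\ref{thm:main}. The universal
coefficient theorem gives $K_n\otimes\Q=0$ and $\Tor(K_n,\Z/p)=0$ for every prime $p$.
Thus $K_n=0$.

(3) Let $\tau$ be a non-orderable clique and let $\ell$ be the period. By
(\ref{eq:comm}) the elements $g_i^\ell$, $i\in\tau$, commute. Under the resulting map
$\Z^\tau\to G$, the class $\alpha_\tau$ pulls back to $\ell^{|\tau|}$ times a generator of
the top cohomology. So (a) fails over $\Q$. $\Box$

\medskip
The smallest example for (3) is the directed triangle, where $P_\Gamma=1+3t+3t^2$. Even
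for such digraphs, $X_\Gamma$ is extremal in the following sense.

\begin{sect}\label{thm:all}{\bf Theorem.\/}
Let $\Gamma$ be any digraph. Then $\beta^\rR_2(X_\Gamma)=r^\rR_2(\Gamma)$. If $X$ has
pattern $\Gamma$ and $\beta^\rR_2(X)=r^\rR_2(\Gamma)$, then
$\beta^\rR_n(X)\ge\beta^\rR_n(X_\Gamma)$ for all $n$.
\end{sect}

Since $\beta^\rR_0=1$ and $\beta^\rR_1=m$ always, the Betti sequence of $X_\Gamma$ is thus
lexicographically least among racks with pattern $\Gamma$.

For the proof take $k=\Q$. Let $A^+$ be the DG algebra with generators $\eta_i$ of degree
$0$ and $\xi_i$ of degree $1$, where $d\xi_i=\eta_i$, and where $\eta_j$ commutes with
$\eta_i$ and $\xi_i$ whenever $i\to j$. Give every generator {\it weight\/} $1$; then $d$
preserves weight. Let $U=A^+_0$, with augmentation ideal $U_+$, and let $U_i$ be the
subalgebra generated by the $\eta_j$, $j\in N(i)$. The algebras $U_i\subset U$ are
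enveloping algebras of a Lie algebra and a subalgebra, so $U$ is free over $U_i$. Also
$A^+$ is the tensor algebra over $U$ of $\bigoplus_iU\otimes_{U_i}U$. Hence $A^+$ is free as
a left module over $U$ and over $U_i$, and there is an exact sequence
\begin{equation}\label{eq:shiftplus}
0\to\bigoplus_i\Sigma(k\otimes_{U_i}A^+)\to k\otimes_UA^+\to k\to0 .
\end{equation}
For any rack with pattern $\Gamma$, (\ref{eq:comm}) gives a DG algebra map $A^+\to A$ with
$\eta_i\mapsto u_i$ and $\xi_i\mapsto h_i$.

\begin{sect}\label{lem:graded}{\bf Lemma.\/}
For $X=X_\Gamma$, $G=G_\Gamma$ and $\ell=1$, the map $k\otimes_UA^+\to k\otimes_GA$ is a
quasi-isomorphism.
\end{sect}
\pf By Fr\"oberg \cite{Fr}, $U$ is Koszul. So ${\rm Ext}_U(k,k)$ is the exterior algebra on
the duals of the $\eta_i$ modulo the products of non-adjacent pairs. The ring map
$H^*(G;k)\to{\rm Ext}_U(k,k)$ is therefore an isomorphism. Thus
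$k\otimes^{\bf L}_UM\to k\otimes^{\bf L}_GM$ is a quasi-isomorphism for $M=k$. The truncations
$A^{(n)}$ of Lemma~\ref{lem:transfer} show that it is one for $M=A$. The same holds for
$U_i$ and $G_i$.

Apply $-\otimes^{\bf L}_{A^+}A$ to (\ref{eq:shiftplus}) and compare with (\ref{eq:shift}). We
obtain $k\otimes^{\bf L}_{A^+}A\simeq k$. So the cone $Z$ of $A^+\to A$ has
$k\otimes^{\bf L}_{A^+}Z\simeq0$. Since $H_0(A^+)=k$, the lowest non-zero homology group of
$Z$ would survive in this tensor product. Hence $Z$ is acyclic, and
$k\otimes_UA^+\simeq k\otimes^{\bf L}_UA\simeq k\otimes_GA$. $\Box$

\begin{sect}{\bf Proof of Theorem~\ref{thm:all}.\ }{\rm
Take $G=\As(X)$. Then $A$ is the cellular chain complex of the universal cover of the
rack space \cite{Cl}, so $H_1(A)=0$. Consequently $H^\rR_2(X;k)\to H_2(G;k)$ is onto, and
by (\ref{eq:shift})
\begin{equation}\label{eq:H2}
H^\rR_2(X;k)\cong\bigoplus_iH_1(G_i;k).
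\end{equation}
The group $\As(X_\Gamma)$ is generated by the $g_i$, which satisfy the relations of
$G_\Gamma$. So $\As(X_\Gamma)=G_\Gamma$, and (\ref{eq:H2}) gives
$\beta^\rR_2(X_\Gamma)=\sum_i|N(i)|=r^\rR_2(\Gamma)$.

Now let $X$ be as in the theorem, and let $J$ be the augmentation ideal of $kG$. The map
$\Tor^U_s(k,k)\to H_s(G;k)$ is bijective for $s\le1$. It is onto for $s=2$, because the
cycles of Lemma~\ref{lem:cycle} span $H^\rR_2(X;k)$ and come from cycles in
$k\otimes_UA^+$. We follow the argument of Stallings \cite{St}. By the five lemma, the same
statements hold with coefficients in $kG/J^n$. If $U/U_+^n\cong kG/J^n$, the case $s=1$ gives
$U_+^n/U_+^{n+1}\cong J^n/J^{n+1}$. By induction, $U/U_+^n\cong kG/J^n$ for all $n$.

Fix $n$, and let $\bar A$ be the quotient of $A^+$ by the elements of weight $\ge n$. The
inverse of the last isomorphism gives an algebra map $\Theta:kG\to\bar A$ with
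$\Theta(u_i)=\eta_i$. The classes of $g_j^\ell$, $j\in N(i)$, are independent in
$H_1(G_i;k)$, as the $\alpha_j$ show. By (\ref{eq:H2}) and the hypothesis they form a
basis. So the $u_j$, $j\in N(i)$, generate $kG_i$ modulo the $n$th power of its
augmentation ideal. Hence $\Theta(G_i)$ lies in the image of $U_i$ and commutes with
$\xi_i$. It also commutes with $\Theta(s_i)$, which is a unit because it is $\ell$ plus a
nilpotent element. We may therefore extend $\Theta$ to an algebra map $A\to\bar A$ by
$$\Theta(x_i)=\Theta(s_i)^{-1}\xi_i .$$
It commutes with $d$, since $\Theta(s_i)^{-1}\eta_i=\Theta(1-g_i)$.

The composite $k\otimes_UA^+\to k\otimes_GA\to k\otimes_U\bar A$ is the projection onto the
summand of weight $<n$. As $n$ is arbitrary, the first map is injective on homology.
Lemma~\ref{lem:graded} completes the proof. $\Box$
}\end{sect}

When $\Gamma$ has a non-orderable clique, we do not have a closed formula for
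$\beta^\rR_n(X_\Gamma)$. Nor do we determine the minimum of an individual $\beta^\rR_n$ among
racks with larger $\beta^\rR_2$. Neither question arises in the next section.

\section{Applications to Quandle Homology}

Inequalities between power series are meant coefficient by coefficient.

\begin{sect}\label{thm:orbits}{\bf Theorem.\/}
Let $X$ have $f$ finite orbits and $e$ infinite orbits, where $2\le f+e<\infty$, and put
$p=(1+t)^f(1+et)$. If $X$ is a rack, then
$$\sum_n\beta^\rR_n(X)\,t^n\ \ge\ \frac{p}{(1-ft)p-et}.$$
If $X$ is a quandle, then
\begin{align*}
\sum_n\beta^\rR_n(X)\,t^n&\ \ge\ \frac{p}{(1-ft)p-et(1+t)},\\
\sum_n\beta^\rQ_n(X)\,t^n&\ \ge\ \frac{(1+t)p}{(1-(f-1)t)p-et(1+t)},
\end{align*}
and the difference of these two series bounds the $\beta^\rD_n(X)$ from below. For each
pair $(f,e)$, a single rack, respectively a single quandle, attains the bounds in all degrees.
\end{sect}
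\pf Number the finite orbits first. Let $\Gamma$ have an arrow $i\to j$ for all $i\le f$ and
all $j$, and add the remaining loops in the quandle case. This is a pattern of $X$. Its
cliques are the sets with at most one element greater than $f$. They are all orderable,
and they are counted by $p$.

For $i\le f$ we have $p_{N(i)}=p$, which becomes $p/(1+t)$ when the loop is removed. For
$i>f$ we have $p_{N(i)}=1+t$ with the loop and $p_{N(i)}=1$ without it.
Theorem~\ref{thm:main} gives the inequalities. In $X_\Gamma$ the first $f$ orbits are points,
and the others are infinite because $f+e\ge2$. Theorem~\ref{thm:sharp}(2) gives equality
for $X_\Gamma$. $\Box$

\begin{sect}{\bf Example.\ }{\rm
For $e=0$ these are the bounds (\ref{eq:old}). For $f=0$ the quandle series is $1+et$, that
of the free quandle. For $f=2$ and $e=1$ it is
$$\frac{(1+t)^3}{1-t^2-t^3}=1+3t+4t^2+5t^3+7t^4+9t^5+12t^6+\cdots .$$
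So the quandle Betti numbers of every such quandle grow at least exponentially, although a
finite quandle with two orbits has $\beta^\rQ_n=2$ for all $n\ge1$. The minimum is attained
by $\{a,b\}\sqcup\Z^2$, where $a$ and $b$ translate $\Z^2$ by the two basis vectors and all
other products are $x*y=x$.
}\end{sect}

\begin{sect}{\bf Example.\ }{\rm
Let $X$ be finite, and let $G$ be the image of $\As(X)$ in ${\rm Sym}(X)\times\Z^m$. The
projections of $G$ and $G_i$ to $\Z^m$ have finite kernels and images of finite index. So
$H^*(G;\Q)\cong H^*(G_i;\Q)$, and Theorem~\ref{thm:equal} for the complete digraph recovers
the formula $\beta^\rR_n(X)=m^n$ of \cite{EG}.
}\end{sect}

The first part of Theorem~\ref{thm:equal} does not require periodic elements, so it also
applies to link quandles.

\begin{sect}{\bf Proposition.\/}
Let $X$ be the fundamental quandle of an oriented classical link with two components and
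linking number $\lambda\ne0$. If $\lambda$ is invertible in $k$, then
$\pi_*:H^\rW_*(X;k)\to H^\rW_*(T_2;k)$ is an isomorphism. Hence {\rm(\ref{eq:old})} holds for
every quandle with two orbits that colors such a link with the components in different orbits.
\end{sect}
\pf The link group $G$ is an augmentation group, and the $G_i$ are its peripheral
subgroups \cite{Joyce}. The link is not split, so its exterior is aspherical by the sphere
theorem. Each boundary torus maps to the first homology of the exterior with determinant
$\pm\lambda$, so $G_i\cong\Z^2$. The class of either torus generates the second homology
$\Z$ of the exterior. Thus $H^*(G;k)\cong H^*(G_i;k)$. Apply Theorem~\ref{thm:equal} to the
complete digraph, for which $I=F$, and use the natural splitting. For the last assertion
take $k=\Q$. A coloring by $X'$ factors $\pi$ through $X'$, so $\pi_*$ is onto for $X'$ as
well. $\Box$

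\begin{thebibliography}{99}

\bibitem{CJKS} J.~S. Carter, D. Jelsovsky, S. Kamada and M. Saito,
{\it Quandle homology groups, their Betti numbers, and virtual knots},
J. Pure Appl. Algebra {\bf 157} (2001), 135--155.

\bibitem{Cl} F.~J.~B.~J. Clauwens,
{\it The algebra of rack and quandle cohomology}, arXiv:1004.4423.

\bibitem{CFLM} S. Covez, M. Farinati, V. Lebed and D. Manchon,
{\it Bialgebraic approach to rack cohomology}, arXiv:1905.02754.

\bibitem{EG} P. Etingof and M. Gra\~na,
{\it On rack cohomology}, J. Pure Appl. Algebra {\bf 177} (2003), 49--59.

\bibitem{FGG} M. Farinati, J.~A. Guccione and J.~J. Guccione,
{\it The homology of free racks and quandles}, Comm. Algebra {\bf 42} (2014).

\bibitem{FHT} Y. F\'elix, S. Halperin and J.-C. Thomas,
{\it Rational Homotopy Theory}, Springer, 2001.

\bibitem{Fr} R. Fr\"oberg,
{\it Determination of a class of Poincar\'e series}, Math. Scand. {\bf 37} (1975), 29--39.

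\bibitem{Joyce} D. Joyce,
{\it A classifying invariant of knots, the knot quandle},
J. Pure Appl. Algebra {\bf 23} (1982), 37--65.

\bibitem{LaS} T. Lawson and M. Szymik,
{\it The homotopy types of free racks and quandles}, arXiv:2106.01299.

\bibitem{LeS} V. Lebed and M. Szymik,
{\it The homology of permutation racks}, arXiv:2011.04524.

\bibitem{LN} R.~A. Litherland and S. Nelson,
{\it The Betti numbers of some finite racks}, J. Pure Appl. Algebra {\bf 178} (2003), 187--202.

\bibitem{NP} M. Niebrzydowski and J.~H. Przytycki,
{\it Homology operations on homology of quandles}, arXiv:0907.4732.

\bibitem{No} T. Nosaka,
{\it Loop space models and integral homology of connected quandles}, arXiv:2610.38066.

\bibitem{PS} S. Papadima and A.~I. Suciu,
{\it Algebraic invariants for right-angled Artin groups}, Math. Ann. {\bf 334} (2006), 533--555.

\bibitem{PP} J.~H. Przytycki and K.~K. Putyra,
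{\it The degenerate distributive complex is degenerate}, arXiv:1411.5905.

\bibitem{SF} A. Saki and U. Faghihi,
{\it The inner group order annihilates torsion in the rack homology of a finite connected quandle},
arXiv:2612.00914.

\bibitem{St} J. Stallings,
{\it Homology and central series of groups}, J. Algebra {\bf 2} (1965), 170--181.

\end{thebibliography}

\end{document}
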